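\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsthm, amssymb, times}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cplx}{{\mathbb C}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\quat}{{\mathbb H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SL}{\mathrm{SL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf Exotic Hopf maps, circle actions and a sign criterion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof that the two polynomial maps $Q_4\to Q_3$ of Fasel and Hornslien realize to the suspension of the Hopf map. For a real unimodular row of weights $(0,2)$, we show that the class in $\pi_4(S^3)$ is determined by the signs of the first entry at two points. The same criterion yields a cubic representative defined over $\Z$.
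\end{abstract}

\begin{footnotesize}
\setcounter{tocdepth}{1}
\tableofcontents
\end{footnotesize}

\section{Introduction}

This note gives a new proof of the two main theorems of \cite{FH}, which concern polynomial representatives of the generator $\Sigma\eta$ of $\pi_4(S^3)=\Z/2$. By a theorem of Wood \cite{Wood68}, real polynomial maps $S^4\to S^3$ are constant. One therefore replaces the spheres by the quadrics
\[
Q_4=\{x_1y_1+x_2y_2=z(1-z)\},\qquad Q_3=\{x_1y_1+x_2y_2=1\}\cong\SL_2,
\]
whose spaces of complex points have the same homotopy types.

Turiel \cite{Turiel07} represented $\Sigma\eta$ by a morphism with complex coefficients. Asok, Fasel and Hopkins \cite{AFH} obtained a representative from motivic homotopy theory, by a procedure called weight shifting. More recently, Asok, Bachmann and Hopkins \cite[Theorem 1]{ABH} announced that every element of $\pi_n(S^m)$ has a complex polynomial representative. Explicit formulas over $\Z$, named \emph{exotic Hopf maps}, are due to Fasel and Hornslien. Their first result is the following.

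\begin{thmintro}[{\cite[Theorem 1]{FH}}]\label{thm:first}
Let
\begin{align*}
a ={}& 16x_2^3y_1^2y_2+16x_2^2y_1^2z-16x_2^2y_1y_2z-16x_2^2y_1^2-8x_2^2y_1y_2-16x_2^2y_2^2-24x_2y_1z^2 \\
&+20x_2y_1z-8x_2y_2z+8z^3+4x_2y_1-8x_1y_2+12x_2y_2-8z^2-2z+1, \\
b ={}& -32x_2^3y_2z-32x_1x_2^2y_2+32x_2^3y_2-32x_2^2z^2-48x_1x_2z+64x_2^2z-16x_1^2+40x_1x_2-32x_2^2, \\
c ={}& -2x_2y_1^3-4x_2y_1^2y_2+2y_1^2z+4y_1y_2z+y_1^2+2y_1y_2+4y_2^2, \\
d ={}& 4x_2y_1z+8x_2y_2z-4x_2y_1+8x_1y_2-12x_2y_2-4z^2+2z+1.
\end{align*}
Then $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is a morphism $Q_4\to Q_3$ over $\Z$, and its complex realization is $\Sigma\eta$.
\end{thmintro}

In their second result we have collected the terms of the two polynomials according to the monomials in the $x_i$ and $y_i$.

\begin{thmintro}[{\cite[Theorem 2]{FH}}]\label{thm:second}
Let
\begin{align*}
a'&=\theta_1+\theta_2x_2^2+\theta_3x_2y_1+\theta_4y_1^2+\theta_5x_1x_2+\theta_6x_2y_2+\theta_7y_1y_2,\\
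b'&=\theta_8-\theta_2x_1x_2+\theta_3x_2y_2+\theta_4y_1y_2-\theta_5x_1^2-\theta_6x_1y_2+\theta_7y_2^2,
\end{align*}
where
\begin{align*}
\theta_1&=-72z^{10}+192z^9-92z^8-96z^7+28z^6+48z^5+18z^4-24z^3-2z^2+1,\\
\theta_2&=144z^9-384z^8+112z^7+384z^6-208z^5-64z^4-48z^3+64z^2,\\
\theta_3&=144z^9-240z^8-128z^7+256z^6+48z^5-16z^4-64z^3,\\
\theta_4&=-24z^5-16z^4+16z^3+16z^2+8z,\\
\theta_5&=72z^8-192z^7+92z^6+96z^5-40z^4-32z^3-12z^2+16z,\\
\theta_6&=-72z^8+120z^7+28z^6-68z^5-28z^4+4z^3+16z^2,\\
\theta_7&=12z^4+8z^3-2z^2-4z-2,\\
\theta_8&=-24z^7+32z^6+24z^5-32z^4-4z^3+4z.
\end{align*}
Then $(a',b')$ is a unimodular row over $\Z[Q_4]$, and its complex realization is $\Sigma\eta$.
\end{thmintro}

In \cite{FH}, Theorem \ref{thm:first} rests on the computation of the second $\mathbb A^1$-homotopy sheaf of $\SL_2$, on the coniveau spectral sequence for Hermitian $K$-theory, and on the reduction of an $8\times8$ symplectic matrix to a $2\times2$ one. Theorem \ref{thm:second} rests on weight shifting. We deduce both from one elementary statement. Give $x_1,x_2$ \emph{weight} $1$, give $y_1,y_2$ weight $-1$ and give $z$ weight $0$. Let $p_0,p_1\in Q_4$ be the points with $x_1=x_2=y_1=y_2=0$ and $z=0,1$ respectively.

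\begin{thmintro}\label{thm:criterion}
Let $(f,g)$ be a unimodular row over $\real[Q_4]$, with $f$ homogeneous of weight $0$ and $g$ homogeneous of weight $2$. Its complex realization is $\Sigma\eta$ if $f(p_0)f(p_1)<0$, and is trivial otherwise.
\end{thmintro}

The row $(a,b)$ of Theorem \ref{thm:first} visibly has weights $(0,2)$, with $a(p_0)=1$ and $a(p_1)=-1$. All that remains in that case is to check that $ad-bc=1$. The identity we use for this also gives an exotic Hopf map of degree $3$, whereas the formulas above have degrees $6$ and $11$.

\begin{thmintro}\label{thm:cubic}
Set $s=1-2z$. The matrix
\[
\begin{pmatrix}
s+4(sx_1y_1-x_1y_2+x_2y_1) & -(x_1^2+sx_1x_2+x_2^2)\\
16(y_1^2-sy_1y_2+y_2^2) & s+4(sx_2y_2+x_1y_2-x_2y_1)
\end{pmatrix}
\]
is a morphism $Q_4\to Q_3$ over $\Z$, and its complex realization is $\Sigma\eta$.
\end{thmintro}

The proof of Theorem \ref{thm:criterion} takes less than a page. The condition on the weights turns the row into a self-map of $S^3$, and the reality of the coefficients forces this self-map to have degree zero. Hopf's degree theorem then gives a homotopy from the row to the map $(q,z)\mapsto qe^{i\pi z}q^{-1}$ or to a constant. This conjugation formula for $\Sigma\eta$ is classical; see \cite[\S3]{PR} for its generalization to $\mathrm{SU}(n)$, and \cite{Speight}. The passage to a self-map of $S^3$ is an instance of the standard description of gauge transformations by equivariant maps. We have not found the criterion itself in the literature.

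The formulas in Theorems \ref{thm:first} and \ref{thm:second} are those of Fasel and Hornslien, and so is the factorization of $(a',b')$ that we verify in Section \ref{sec:second}. No result of \cite{FH} is used in the proofs. We do not revisit the motivic interpretation of these maps over general fields, or the application to vector bundles in \cite[\S4]{FH}.

\subsection*{Conventions}
We write $\Sigma X$ for the unreduced suspension of $X$, a quotient of $X\times[0,1]$. Since $S^3$ is simply connected, we identify $\pi_4(S^3)$ with the set of free homotopy classes. We use two classical theorems, for which see \cite[Chapter 4]{Hatcher}: maps $S^3\to S^3$ of equal degree are homotopic (Hopf), and $\pi_4(S^3)=\Z/2$ is generated by $\Sigma\eta$. The second shows that orientations are immaterial, and that composing with an automorphism of $Q_4$ does not change the class of a map.

\section{Maps between quadrics}

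\subsection{Quadrics and quaternions}\label{sec:basics}

A row $(f,g)$ over a commutative ring is \emph{unimodular} if $f$ and $g$ generate the unit ideal, that is, if it is the first row of a matrix in $\SL_2$. The first row map $\SL_2(\cplx)\to\cplx^2\smallsetminus\{0\}$ is a bundle with fiber $\cplx$, hence a homotopy equivalence. The complex realization of a morphism $Q_4\to Q_3$ can thus be read off from its first row.

We identify $\cplx^2$ with the quaternions $\quat$ by $(q_1,q_2)\mapsto q=q_1+q_2j$, and $S^3$ with the group of unit quaternions. For $\lambda\in\cplx$ with $|\lambda|=1$, we have
\begin{equation}\label{eqn:quaternions}
\lambda q=\lambda q_1+\lambda q_2j,\qquad \lambda q\lambda^{-1}=q_1+\lambda^2q_2j,\qquad jqj^{-1}=\bar q_1+\bar q_2j.
\end{equation}
Let $S^2\subset S^3$ be the sphere of imaginary unit quaternions. The Hopf map is $\eta(q)=qiq^{-1}$. Identifying $\Sigma S^2$ with $S^3$ by $(v,z)\mapsto\cos\pi z+v\sin\pi z$, we get
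\begin{equation}\label{eqn:suspension}
\Sigma\eta(q,z)=qe^{i\pi z}q^{-1}.
\end{equation}

The subset of $Q_4(\cplx)$ on which $y_1=\bar x_1$, $y_2=\bar x_2$ and $z\in\real$ is the round sphere $|x_1|^2+|x_2|^2+(z-\frac12)^2=\frac14$. After an affine change of coordinates, this is the inclusion of the real sphere in the complex sphere $\sum w_i^2=1$. The latter is diffeomorphic to $TS^4$, with the real sphere as zero section, so the inclusion is a homotopy equivalence (see e.g.\ \cite{Turiel07}). We identify this sphere with $\Sigma S^3$ by setting
\[
x_1+x_2j=\sqrt{z(1-z)}\;q,\qquad (q,z)\in S^3\times[0,1].
\]
Its poles are $p_0$ and $p_1$. The complex realization of a unimodular row $(f,g)$ is therefore the class of
\begin{equation}\label{eqn:realization}
F=\frac{f+gj}{|f+gj|}\colon\Sigma S^3\to S^3.
\end{equation}

\subsection{The sign criterion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
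Having nonzero weight, $g$ vanishes at $p_0$ and $p_1$. Hence $f(p_0)$ and $f(p_1)$ are nonzero real numbers. Multiplication by $-1$ is homotopic to the identity of $S^3$, so we may assume that $f(p_0)>0$. The map $F$ of \eqref{eqn:realization} then satisfies $F(q,0)=1$ and $F(q,1)=(-1)^n$, where $n=1$ if $f(p_1)<0$ and $n=0$ otherwise. By \eqref{eqn:quaternions}, the hypotheses on the weights and on the coefficients give respectively
\begin{equation}\label{eqn:symmetries}
F(\lambda q,z)=\lambda F(q,z)\lambda^{-1}\quad(\lambda\in\cplx,\ |\lambda|=1),\qquad F(jqj^{-1},z)=jF(q,z)j^{-1}.
\end{equation}

Consider $q^{-1}F(q,z)q$. By the first identity, it is unchanged when $q$ is replaced by $\lambda q$. Since $\pm1$ are central, it is constant for $z=0$ and for $z=1$. Now $\chi(q):=q^{-1}iq$ is the quotient map $S^3\to S^2$ for the action $q\mapsto\lambda q$. We thus obtain a continuous map
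\[
G\colon\Sigma S^2\to S^3,\qquad G(\chi(q),z)=q^{-1}F(q,z)q,
\]
with values $1$ and $(-1)^n$ at the poles.

We claim that $\deg G=0$. We have $\chi(jqj^{-1})=\rho(\chi(q))$, where $\rho(v):=-jvj^{-1}$ is the reflection of $S^2$ fixing $i$ and $ij$ and negating $j$. The second identity in \eqref{eqn:symmetries} gives
\[
G(\rho(v),z)=jG(v,z)j^{-1}.
\]
The suspension of $\rho$ has degree $-1$, while conjugation by $j$ has degree $1$ because the group $S^3$ is connected. So $-\deg G=\deg G$, which proves the claim.

The map $G_1(v,z):=e^{in\pi z}$ is not surjective, so it also has degree $0$. By Hopf's theorem there is a homotopy $G_t$ from $G_0=G$ to $G_1$. The two maps agree at the poles, and we may take the homotopy to be constant there. Indeed, evaluation at the poles is a fibration $\operatorname{Map}(\Sigma S^2,S^3)\to S^3\times S^3$ with simply connected base, so two points of a fiber that are joined by a path in the total space are joined by a path in the fiber. Set
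\[
F_t(q,z):=q\,G_t(\chi(q),z)\,q^{-1}.
\]
Again because $\pm1$ are central, this is a well-defined homotopy of maps $\Sigma S^3\to S^3$. It joins $F_0=F$ to $F_1(q,z)=qe^{in\pi z}q^{-1}$. The latter is constant if $n=0$, and is $\Sigma\eta$ if $n=1$ by \eqref{eqn:suspension}.
\end{proof}

\section{Exotic Hopf maps}

\subsection{The first map and a cubic map}

The following lemma is a form of the composition law for binary quadratic forms.

\begin{lem}\label{lem:determinant}
Let $s,u,v,\alpha,\beta$ be elements of a commutative ring $A$ with $s^2+\alpha u+\beta v=1$. Then
\[
\Phi:=\begin{pmatrix}
s+\alpha(su-v)+\beta u & -(\alpha^2+s\alpha\beta+\beta^2)\\
u^2-suv+v^2 & s+\alpha v+\beta(sv-u)
\end{pmatrix}\in\SL_2(A).
\]
\end{lem}

\begin{proof}
Put $n=\alpha u+\beta v$ and $e=\alpha v+\beta(sv-u)$, so that the diagonal entries are $s+sn-e$ and $s+e$. In $A[\omega]/(\omega^2-s\omega+1)$, the norm of $X+Y\omega$ is $X^2+sXY+Y^2$, and $(\alpha+\beta\omega)(u-v\omega)=n-e\omega$. Taking norms gives
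\[
(\alpha^2+s\alpha\beta+\beta^2)(u^2-suv+v^2)=n^2-sne+e^2.
\]
Since $s^2+n=1$, we find
\[
\det\Phi=(s+sn-e)(s+e)+n^2-sne+e^2=s^2+n(s^2+n)=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
The equation of $Q_4$ implies $(1-2z)^2+4x_1y_1+4x_2y_2=1$, and the matrix of the theorem is $\Phi$ for $(s,u,v,\alpha,\beta)=(1-2z,4y_1,4y_2,x_1,x_2)$. Its first row has weights $(0,2)$, and its first entry takes the values $1$ and $-1$ at $p_0$ and $p_1$. Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
The polynomials $a$ and $b$ have weights $0$ and $2$, and $a(p_0)=1$, $a(p_1)=-1$. By Theorem \ref{thm:criterion}, it suffices to show that $ad-bc=1$ in $\Z[Q_4]$. Take
\[
s=1-2z+2x_2y_1,\quad u=y_1,\quad v=y_1+2y_2,\quad \alpha=4x_1-6x_2+8x_2z-4x_2^2y_1,\quad\beta=2x_2.
\]
Then $s^2+\alpha u+\beta v=(1-2z)^2+4x_1y_1+4x_2y_2=1$, so Lemma \ref{lem:determinant} applies. Put
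\begin{align*}
w&:=su-v=2(x_2y_1^2-y_1z-y_2),\\
\gamma&:=\alpha+s\beta=4(x_1-x_2+x_2z),\\
\delta&:=\alpha+\beta^2v=4x_1-6x_2+8x_2z+8x_2^2y_2.
\end{align*}
Using $s-\beta u=1-2z$, we get
\[
\begin{pmatrix}1&-\beta^2\\0&1\end{pmatrix}\Phi=
\begin{pmatrix}
s+\beta u-\beta^2u^2+\delta w & -\gamma\delta-2\beta^2(1-z)\\
u^2-vw & 1-2z+\gamma v
\end{pmatrix}.
\]
Each entry on the right involves one product of short polynomials. Expanding these, and writing $\Delta=x_1y_1+x_2y_2-z(1-z)$, we obtain
\[
\begin{pmatrix}a+8(x_2y_1-z)\Delta& b\\ c& d+4\Delta\end{pmatrix}.
\]
As $\Delta=0$ on $Q_4$, we conclude that $ad-bc=\det\Phi=1$.
\end{proof}

\subsection{The second map}\label{sec:second}

The row $(a',b')$ is not homogeneous, but it is the product of a row depending only on $z$ and a matrix $W$ to which the criterion applies. This factorization is taken from \cite[\S3.2.2]{FH}, and we check it directly. Define elements of $\Z[z]$ by
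\[
h=z(1-z),\qquad m=6z^2-8z,\qquad\kappa=6z^2+4z+2,\qquad T=(1-z)^2\kappa=2+mz^2,
\]
and
\begin{align*}
r&=T-1=6z^4-8z^3+1,\\
\mu&=Tm=36z^6-96z^5+64z^4+12z^2-16z,\\
\sigma&=h\kappa m=-36z^6+60z^5-4z^4-4z^3-16z^2.
\end{align*}
Consider the following matrix over $\Z[Q_4]$:
\begin{align*}
W&:=r\,\mathrm{Id}+\begin{pmatrix}x_1&-y_2\\x_2&y_1\end{pmatrix}\begin{pmatrix}\sigma&\mu\\\kappa&0\end{pmatrix}\begin{pmatrix}y_1&y_2\\-x_2&x_1\end{pmatrix}\\
&\phantom{:}=\begin{pmatrix}
r+\sigma x_1y_1-\mu x_1x_2-\kappa y_1y_2 & \sigma x_1y_2+\mu x_1^2-\kappa y_2^2\\
\sigma x_2y_1-\mu x_2^2+\kappa y_1^2 & r+\sigma x_2y_2+\mu x_1x_2+\kappa y_1y_2
\end{pmatrix}.
\end{align*}

\begin{lem}\label{lem:factorization}
Let $\xi=1-2z^2$ and $\zeta=4z-4z^3$. Then $\det W=1$ and $(a',b')=(\xi,\zeta)W$ in $\Z[Q_4]$.
\end{lem}

\begin{proof}
The outer factors of the triple product have determinant $h$, and their product in either order is $h\,\mathrm{Id}$. The triple product therefore has trace $h\sigma=T(T-2)$ and determinant $-h^2\kappa\mu=-T^2(T-2)$. Hence
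\[
\det W=(T-1)^2+(T-1)T(T-2)-T^2(T-2)=1.
\]
Next, replace $x_1y_1$ by $h-x_2y_2$ in the first entry of $W$. The row $(\xi,\zeta)W$ then has the shape given in Theorem \ref{thm:second}, with the coefficients
\[
\xi(r+h\sigma),\quad-\zeta\mu,\quad\zeta\sigma,\quad\zeta\kappa,\quad-\xi\mu,\quad-\xi\sigma,\quad-\xi\kappa,\quad\zeta r
\]
in place of $\theta_1,\dots,\theta_8$. Here $r+h\sigma=36z^8-96z^7+64z^6+18z^4-24z^3+1$. Multiplying the displayed polynomials by the binomials $\xi$ and $\zeta$ gives exactly $\theta_1,\dots,\theta_8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
We have $\xi^2+z\zeta=1$. By Lemma \ref{lem:factorization}, the row $(\xi(tz),\zeta(tz))W$ is therefore unimodular over $\Z[Q_4][t]$. It equals $(a',b')$ at $t=1$ and the first row of $W$ at $t=0$. So $(a',b')$ is unimodular, and has the same realization as the first row of $W$. The automorphism of $Q_4$ exchanging $x_2$ and $y_2$ transforms this last row into
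\[
(r+\sigma x_1y_1-\mu x_1y_2-\kappa x_2y_1,\ \ \mu x_1^2+\sigma x_1x_2-\kappa x_2^2).
\]
It has weights $(0,2)$, and its first entry takes the values $r(0)=1$ and $r(1)=-1$ at $p_0$ and $p_1$. We conclude by Theorem \ref{thm:criterion}.
\end{proof}

\begin{rem}
The three maps are homotopic as continuous maps of complex points. The homotopies given by Theorem \ref{thm:criterion} are not algebraic, so they do not settle the question, raised in \cite{FH}, of whether the first two maps are homotopic over $\Z$.
\end{rem}

\begin{footnotesize}
\begin{thebibliography}{Woo68}

\bibitem[ABH]{ABH}
A.~Asok, T.~Bachmann and M.~J.~Hopkins, \emph{Algebraic vs.\ analytic: a survey}, arXiv:2607.26190.

\bibitem[AFH]{AFH}
A.~Asok, J.~Fasel and M.~J.~Hopkins, \emph{Algebraic vector bundles and $p$-local $\mathbb A^1$-homotopy theory}, arXiv:2008.03363.

\bibitem[FH]{FH}
J.~Fasel and W.~Hornslien, \emph{Exotic Hopf maps, weight shifting and applications to vector bundles}, arXiv:2604.12541.

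\bibitem[Hat02]{Hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[PR03]{PR}
T.~P\"uttmann and A.~Rigas, \emph{Presentations of the first homotopy groups of the unitary groups}, Comment. Math. Helv. \textbf{78} (2003), 648--662.

\bibitem[Spe07]{Speight}
J.~M.~Speight, \emph{A pure Skyrme instanton}, arXiv:hep-th/0703198.

\bibitem[Tur07]{Turiel07}
F.-J.~Turiel, \emph{Complex polynomial representation of $\pi_{n+1}(S^n)$ and $\pi_{n+2}(S^n)$}, arXiv:math/0702324.

\bibitem[Woo68]{Wood68}
R.~Wood, \emph{Polynomial maps from spheres to spheres}, Invent. Math. \textbf{5} (1968), 163--168.

\end{thebibliography}
\end{footnotesize}

\end{document}
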